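\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newcommand{\epsi}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Thin coverings of hyperbolic space by large balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct periodic coverings of hyperbolic $3$-space by congruent balls of large radius with density arbitrarily close to $1.2799\dots$, the density of the regular horoball covering.
This disproves a conjecture of Moln\'ar and Szirmai.
We also prove that the constant is best possible as the radius tends to infinity.
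\end{abstract}

\maketitle

\section{Introduction}
In hyperbolic space, the density of a thinnest covering by congruent balls depends on their radius.
The density of a general arrangement is delicate to define, as explained by B\"or\"oczky \cite{Boroczky} and by Bowen and Radin \cite{BR}, but no difficulty arises for periodic arrangements.
In dimension three, the honeycomb of regular ideal tetrahedra gives a covering by horoballs of density $1.2799\dots$; see Coxeter \cite{Coxeter} and L.~Fejes~T\'oth \cite{Fejes}.
Fejes~T\'oth conjectured that no covering by balls or horoballs is thinner (see also \cite{ES}), in analogy with the Euclidean simplex bound of Coxeter, Few and Rogers \cite{CFR}.
The thinnest covering by balls of finite radius known so far has density $1.36893\dots$.
It is due to Moln\'ar and Szirmai \cite{MS}, who conjectured that it is optimal.

Here we find the limit of the optimal density as the radius tends to infinity, and it turns out to be the horoball density.
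The proof cuts the horoball covering into convex pieces and reassembles them, in the pattern of a tree, around large balls.
Each point left uncovered is then served by a center that lies in a new direction, away from all that has been built.
This device is due to Klee \cite{Klee}, and was applied to a dense set of the uncovered points by Swanepoel \cite{Swanepoel}.
To make the covering periodic we use arguments of Bowen \cite{Bowen} and Scott \cite{Scott}.

\section{The covering density}
Let $\HH$ be hyperbolic $3$-space of curvature $-1$.
The closed ball $B(x,r)$ has volume $v(r):=\pi(\sinh 2r-2r)$.
We write $N_K(A):=\{x:d(x,A)\leq K\}$.
A set $P\subseteq\HH$ is an \emph{$r$-covering} if $\bigcup_{p\in P}B(p,r)=\HH$, and it is \emph{periodic} if it consists of finitely many orbits of a cocompact discrete group $\Gamma$ of isometries.
By Selberg's lemma we may take $\Gamma$ to be torsion-free.
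The \emph{density} of $P$ is then $\abs{P/\Gamma}\,v(r)/\vol(\HH/\Gamma)$, which does not depend on $\Gamma$.

\begin{definition}
The \emph{covering density} $\theta(r)$ is the infimum of the densities of the periodic $r$-coverings of $\HH$.
\end{definition}

Let $\OO:=\Z[e^{2\pi i/3}]$.
In the upper half-space model, $\PGL_2(\OO)$ is the group of orientation-preserving symmetries of the honeycomb $\{3,3,6\}$ of regular ideal tetrahedra \cite{Hatcher}.
The tetrahedra with vertex $\infty$ stand above the triangles of the lattice $\OO$, and each has volume $v_3=1.01494\dots$.
For a vertex $\xi$, let $H_\xi$ be the horoball at $\xi$ whose boundary passes through the centers of the tetrahedra at $\xi$.
Thus $H_\infty$ consists of the points of height at least $\sqrt{2/3}$.
Each tetrahedron is covered by the horoballs at its four vertices.
The Euclidean plane $\partial H_\xi$ is tiled by triangles of side $\sqrt{3/2}$ and area $3\sqrt3/8$, and the part of $H_\xi$ above a set of area $a$ has volume $a/2$.
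Hence the horoballs cover with density
\[\tau:=\frac{3\sqrt3}{4v_3}=1.2799\dots.\]
Let $t_\xi$ be the signed distance to $\partial H_\xi$, positive inside $H_\xi$.
The horoballs $\{t_\xi\geq\frac12\log\frac32\}$ do not overlap, so
\begin{equation}\label{ford}
t_\xi+t_\eta\leq\log\tfrac32<1\qquad\text{if }\xi\neq\eta.
\end{equation}

\section{The main theorem}
\begin{theorem}
$\lim_{r\to\infty}\theta(r)=\tau$.
\end{theorem}
Thus for every sufficiently large $r$ there is a periodic $r$-covering of density less than $1.28$, and the covering conjecture of \cite{MS} is false.
It also follows that the constant in Fejes T\'oth's conjecture cannot be raised by excluding horoballs.
We do not estimate how large $r$ must be, and we do not address whether $\theta(r)\geq\tau$ for each finite $r$.

The lower bound is proved in Section~\ref{lower} by means of Delaunay tetrahedra, as in \cite{CFR}.
The upper bound takes more work.
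Section~\ref{closing} shows that it is enough to cover a neighborhood of a suitable convex set economically, and Section~\ref{construction} produces such a set.

\section{The lower bound}\label{lower}
An ideal tetrahedron with dihedral angles $\alpha,\beta,\gamma$ has volume $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$, where $\Lambda(x):=-\int_0^x\log\abs{2\sin t}\,dt$ \cite{Milnor}.

\begin{lemma}\label{lob}
If $\alpha,\beta,\gamma\geq0$ and $\alpha+\beta+\gamma=\pi$, then
\[\sin\alpha+\sin\beta+\sin\gamma\geq2\tau\bigl(\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)\bigr).\]
\end{lemma}
\begin{proof}
Put $f(x):=\sin x-2\tau\Lambda(x)$ and minimize $f(\alpha)+f(\beta)+f(\gamma)$.
If an angle is $0$, the sum is non-negative, since $\Lambda(\pi-x)=-\Lambda(x)$.
At an interior minimum, $f'(\alpha)=f'(\beta)=f'(\gamma)$.
The function $f''(x)\sin x=\cos^2x+2\tau\cos x-1$ is strictly decreasing on $(0,\pi)$, so $f'$ takes each value at most twice, and two of the angles are equal.

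It remains to consider $g(x):=2f(x)+f(\pi-2x)$ for $0<x<\pi/2$.
We have $g(0)=g(\pi/3)=0$ and $g'(x)=2h(\cos x)$, where
\[h(c):=2c^2+c-1-2\tau\log2c\]
is strictly convex and vanishes at $1/2$.
By Rolle's theorem $h$ has a second zero in $(1/2,1)$.
So $g$ first increases, then decreases until $x=\pi/3$, and then increases again.
Therefore $g\geq0$.
\end{proof}

Let $\omega(T)$ denote the sum of the four solid angles of a tetrahedron $T$.

\begin{lemma}\label{tetra}
Fix $L>1$.
Let the vertices of $T$ lie on a sphere with center $o$ and radius $\rho$, and let $T':=\{x\in T:\cosh d(x,o)\leq L\}$.
Then, uniformly in $T$ as $\rho\to\infty$,
\[\omega(T)\cosh^2\rho\geq(2\tau-o(1))\vol(T').\]
\end{lemma}
\begin{proof}
Use the Klein model centered at $o$, whose volume element is $\cosh^4d(x,o)\,dx$.
The vertices are $u_i\tanh\rho$ with unit vectors $u_1,\dots,u_4$.
Let $T_\infty$ be the ideal tetrahedron with vertices $u_i$, let $V$ be its Euclidean volume, and let $\alpha,\beta,\gamma$ be its hyperbolic dihedral angles.
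Since $T=(\tanh\rho)T_\infty$,
\begin{equation}\label{vols}
\vol(T)\leq\vol(T_\infty)\quad\text{and}\quad\vol(T')\leq L^4V.
\end{equation}

Put $\ell_{ij}:=\abs{u_i-u_j}$ and $m_i:=\prod_{j\neq i}\ell_{ij}$.
Stereographic projection from $u_i$ to the plane $u_i^\perp$ sends $u_j$ to $w_{ij}:=u_i+2(u_j-u_i)/\ell_{ij}^2$.
The three points $w_{ij}$ span a triangle $\Delta_i$ with angles $\alpha,\beta,\gamma$.
Let $a_i$ be its area.
The pyramid with base $\Delta_i$ and apex $u_i$ has volume $a_i/3=8V/m_i^2$.
The sides of $\Delta_i$ are $2p_1/m_i$, $2p_2/m_i$, $2p_3/m_i$, where $p_1:=\ell_{12}\ell_{34}$, $p_2:=\ell_{13}\ell_{24}$, $p_3:=\ell_{14}\ell_{23}$.
By the law of sines,
\[a_i=\frac{2p_1p_2p_3(\sin\alpha+\sin\beta+\sin\gamma)}{m_i^2(p_1+p_2+p_3)}.\]
Now $m_1m_2m_3m_4=(p_1p_2p_3)^2$ and $p_1+p_2+p_3\leq\frac12\sum_{i<j}\ell_{ij}^2\leq8$.
The inequality of the means and Lemma~\ref{lob} give
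\begin{equation}\label{ideal}
\textstyle\sum_ia_i\geq\sin\alpha+\sin\beta+\sin\gamma\geq2\tau\vol(T_\infty).
\end{equation}

Put $C:=\cosh\rho$.
If $\psi$ is the angle between $u_i$ and $u_j$, then $\abs{w_{ij}}=\cot(\psi/2)$, and the edge $ij$ of $T$ makes an angle with tangent $\cot(\psi/2)/C$ with the radius at the vertex $i$.
So in a suitable orthonormal frame the edges at this vertex have directions $(w_{ij},C)$, and the solid angle there is
\[\omega_i=\int_{\Delta_i}C\,(C^2+\abs{w}^2)^{-3/2}\,dw.\]
Let $\eta:=1/(10L^4)$.
If all $\ell_{ij}^2\geq\eta$, the triangles $\Delta_i$ are uniformly bounded.
Then $C^2\omega_i\geq(1-o(1))a_i$, and the lemma follows from \eqref{vols} and \eqref{ideal}.

Suppose instead that $\ell_{ij}^2<\eta$ for some pair $i,j$.
A solid angle is at least half the absolute determinant of its three unit edge vectors.
As $\ell_{ik}^2\abs{w_{ik}}\leq2$, we obtain for $C\geq2/\eta$ that
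\[C^2\omega_i\geq\frac{C^3a_i}{\prod_{k\neq i}(C+\abs{w_{ik}})}\geq\frac{24V}{\prod_{k\neq i}(\ell_{ik}^2+2/C)}\geq\frac{24V}{50\eta}\geq2\tau L^4V,\]
and \eqref{vols} finishes the proof.
\end{proof}

\begin{proposition}
$\liminf_{r\to\infty}\theta(r)\geq\tau$.
\end{proposition}
\begin{proof}
Let $P$ be a periodic $r$-covering with $k$ orbits under a torsion-free group $\Gamma$.
The Delaunay cells of $P$ tile $\HH$ \cite{DeBlois}.
Each is inscribed in a sphere with no point of $P$ inside, hence of radius at most $r$.
Divide the cells $\Gamma$-equivariantly into tetrahedra without adding vertices.
Summing over the $\Gamma$-orbits of tetrahedra gives $\sum\omega(T)=4\pi k$.

Let $T$ have vertices $x_i$, circumcenter $o$ and circumradius $\rho$.
In the hyperboloid model, a point $x\in T$ is $\sum s_ix_i$ with $s_i\geq0$.
Taking Lorentz products with $o$ and with $x$ gives $\cosh d(x,o)=\sum s_i\cosh\rho$ and $1=\sum s_i\cosh d(x,x_i)$.
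Therefore
\[\min_i\cosh d(x,x_i)\leq\frac{\cosh\rho}{\cosh d(x,o)}.\]
Fix $L>1$ and define $r'$ by $\cosh r'=(\cosh r)/L$.
If $d(x,P)>r'$, it follows that $x\in T'$ and $\rho\geq r'$.
By Lemma~\ref{tetra}, and since $v(r)\sim2\pi\cosh^2r$,
\[\vol(\HH/\Gamma)\leq kv(r')+\frac{4\pi k\cosh^2r}{2\tau-o(1)}=kv(r)\Bigl(\frac1{L^2}+\frac1\tau+o(1)\Bigr).\]
Now let $r\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Closing up a covering of a convex set}\label{closing}
Write $(x|y)_w:=\frac12(d(w,x)+d(w,y)-d(x,y))$.
This product does not decrease when $y$ moves away from $w$ along a ray, and if $\psi$ is the angle $xwy$, then
\begin{equation}\label{angle}
(x|y)_w\leq-\log\sin(\psi/2).
\end{equation}
Fix $\delta\geq1$ such that each side of a triangle lies within $\delta$ of the other two, and such that always
\[(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta,\qquad d(w,[x,y])\leq(x|y)_w+\delta.\]
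A set $A$ is \emph{$K$-quasiconvex} if $[x,y]\subseteq N_K(A)$ for all $x,y\in A$.
Its closed convex hull then lies in $N_{2K}(A)$, because the distance function is convex and each point of a tetrahedron lies on a segment joining two opposite edges.
We need the following form of a standard local-to-global principle.

\begin{lemma}\label{chain}
Let $x_0,\dots,x_k\in\HH$, where $k\geq2$.
Suppose that $(x_{i-1}|x_{i+1})_{x_i}\leq a_i$ for $1\leq i\leq k-1$, and that $d(x_i,x_{i+1})\geq a_i+a_{i+1}+8\delta$ for $1\leq i\leq k-2$.
Then $[x_0,x_k]\subseteq N_{4\delta}(\bigcup_i[x_i,x_{i+1}])$ and
\[d(x_0,x_k)\geq\bigl(d(x_0,x_1)-a_1-\delta\bigr)+\bigl(d(x_{k-1},x_k)-a_{k-1}-\delta\bigr).\]
\end{lemma}
\begin{proof}
We show by induction that $(x_0|x_{i+1})_{x_i}\leq a_i+\delta$.
If this holds for some $i\leq k-2$, then
\[(x_0|x_i)_{x_{i+1}}=d(x_i,x_{i+1})-(x_0|x_{i+1})_{x_i}>a_{i+1}+\delta.\]
Since $(x_i|x_{i+2})_{x_{i+1}}\leq a_{i+1}$, the claim follows for $i+1$.
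Hence
\[d(x_0,x_{i+1})\geq d(x_0,x_i)+d(x_i,x_{i+1})-2(a_i+\delta),\]
and summation gives the distance estimate.

For $1\leq i\leq k-2$, take $y_i\in[x_i,x_{i+1}]$ at distance $a_i+4\delta$ from $x_i$.
Then $(x_0|x_i)_{y_i}\geq3\delta$, and by symmetry $(x_k|x_{i+1})_{y_i}\geq3\delta$.
As $(x_i|x_{i+1})_{y_i}=0$, this forces $(x_0|x_k)_{y_i}\leq2\delta$, so $y_i$ is within $3\delta$ of $[x_0,x_k]$.
Put $y_0:=x_0$ and $y_{k-1}:=x_k$.
Then $[x_0,x_k]$ lies within $3\delta$ of $\bigcup_i[y_i,y_{i+1}]$, and each $[y_i,y_{i+1}]$ lies within $\delta$ of $[y_i,x_{i+1}]\cup[x_{i+1},y_{i+1}]$.
\end{proof}

Let $W$ be the group generated by the reflections in the faces of a regular right-angled dodecahedron.
The next lemma goes back to Scott \cite{Scott}; see also \cite{ALR}.

\begin{lemma}\label{scott}
There is a constant $D_0$ such that, for each closed convex set $Y$, the intersection of the half-spaces that contain $Y$ and are bounded by mirrors of $W$ lies in $N_{D_0}(Y)$.
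\end{lemma}
\begin{proof}
The chambers of $W$ are compact, so every line crosses a mirror transversally.
By compactness there are $\ell,\alpha>0$ such that every segment of length $\ell$ crosses a mirror at an angle of at least $\alpha$.
Let $y$ be the point of $Y$ nearest to $z$.
If $d(y,z)$ is large, a mirror crossing $[y,z]$ in this way near $z$ misses the plane orthogonal to $[y,z]$ at $y$.
It therefore separates $z$ from $Y$.
\end{proof}

Put $D:=D_0+8\delta+2$.
An \emph{$r$-model} is a triple $(G,Y,P)$ in which $G$ is a torsion-free discrete group of orientation-preserving isometries, $Y$ is a closed convex $G$-invariant set with non-empty interior and compact quotient, and $P$ is a finite union of $G$-orbits such that
\[N_D(Y)\subseteq\bigcup_{p\in P}B(p,r).\]
Its \emph{cost} is $\abs{P/G}/\vol(Y/G)$.

\begin{lemma}\label{free}
Let $(G,Y,P)$ be an $r$-model of cost $c$, and suppose that some homomorphism $\chi\colon G\to\Z$ has free kernel.
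Then for each $c'>c$ there is an $r$-model of cost at most $c'$ whose group is free.
\end{lemma}
\begin{proof}
We may assume that $\chi$ is onto.
The group $G$ is convex cocompact, hence finitely presented.
By a theorem of Bieri and Strebel \cite[Theorem~A]{BS}, it is an HNN extension with a stable letter $t$, $\chi(t)=1$, whose base $B$ and associated subgroups $A,A'$ are finitely generated subgroups of $\ker\chi$.
As $G$ has cohomological dimension at most $2$, it is not cocompact, so its domain of discontinuity is non-empty.
By a theorem of Thurston \cite[Proposition~7.1]{Morgan}, finitely generated subgroups of such a group are geometrically finite.
There are no parabolic elements, so $A$ and $A'$ are quasiconvex in $G$.

Form the Cayley graph of $G$ from $t$ and generators of $B$.
Let $O_L$ be the component of $1$ in the subgraph spanned by $\chi^{-1}([0,L])$.
Its stabilizer $F_L:=O_L\cap\ker\chi$ is a free group, and $O_L$ is the union of the cosets $F_Lt^i$, $0\leq i\leq L$.
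A path that leaves $O_L$ crosses an edge of the Bass--Serre tree and can only return across the same edge.
The two ends of such an excursion thus lie in one coset of $A$ or $A'$, and this coset is contained in $O_L$.
Hence $O_L$ is quasiconvex in $G$ with a constant independent of $L$.

Choose a compact $C\subseteq Y$ with $GC=Y$, and let $Y_L\subseteq Y$ be the closed convex hull of $O_LC$.
By the Morse lemma, $Y_L$ lies within a distance of $O_LC$ that is independent of $L$.
So $Y_L/F_L$ is compact, and its volume is at least $(L+1)\vol(Y/G)$.
Let $P_0$ be a set of orbit representatives for $P$.
There is a finite set $E\subseteq G$, independent of $L$, such that the balls centered at $O_LEP_0$ cover $N_D(Y_L)$.
For $e\in E$ we have $t^ie\in O_L$ unless $i$ is within the word length of $e$ from $0$ or $L$.
Thus $O_LE$ consists of $L+O(1)$ cosets of $F_L$, and the cost of $(F_L,Y_L,O_LEP_0)$ is at most $c+O(1/L)$.
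\end{proof}

\begin{proposition}\label{close}
If there is an $r$-model of cost $c$ whose group has a homomorphism to $\Z$ with free kernel, then $\theta(r+\epsi)\leq c\,v(r+\epsi)$ for all $\epsi>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{free} we may assume that the group $G$ of the model $(G,Y,P)$ is free.
Let $S$ be a finite basis of $G$, and choose $C$ and $P_0$ as in the last proof.
Choose a compact $C_0\subseteq C$ with pairwise disjoint $G$-translates and with volume as close as we please to $\vol(Y/G)$.
Let $0<\eta<\min\{\epsi,1/6\}$ be such that these translates are more than $2\eta$ apart.

We first perturb $G$ into $W$, following Bowen \cite{Bowen}.
Let $I$ be the group of orientation-preserving isometries of $\HH$, and let $W^+:=W\cap I$.
Partition the compact connected manifold $W^+\backslash I$ into sets $A_1,\dots,A_N$ of equal Haar measure and small diameter, and pick $z_i\in A_i$.
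By Hall's marriage theorem, for each $s\in S$ there is a permutation $i\mapsto i\cdot s$ such that $A_is$ meets $A_{i\cdot s}$.
Then $z_{i\cdot s}=z_i\kappa(i,s)$ for some $\kappa(i,s)\in I$ close to $s$.
Since $G$ is free, these data extend to a right action of $G$ and a map $\kappa$ with
\[\kappa(i,fg)=\kappa(i,f)\kappa(i\cdot f,g),\qquad z_{i\cdot f}=z_i\kappa(i,f).\]
Let $G'$ be the stabilizer of $1$, write $z_1=W^+h$, and put $\varphi(f):=h\kappa(1,f)$.
Then $\psi(g):=\varphi(g)h^{-1}$ defines a homomorphism $G'\to W^+$, and $\varphi(gf)=\psi(g)\varphi(f)$ for $g\in G'$, $f\in G$.

Only finitely many $w\in G$ are such that $wC$ meets $N_{20\delta}(C)$ or $N_r(wP_0)$ meets $N_D(C)$.
If the partition is fine enough, then for all these $w$,
\begin{equation}\label{perturb}
d\bigl(\varphi(fw)x,\varphi(f)wx\bigr)\leq\eta\qquad(f\in G,\ x\in C\cup P_0).
\end{equation}
Put $Y':=\bigcup_f\varphi(f)C$ and $P':=\bigcup_f\varphi(f)P_0$.
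Both sets are $\psi(G')$-invariant, $P'$ has at most $[G:G']\abs{P_0}$ orbits, and by \eqref{perturb} the balls of radius $r+\epsi$ about $P'$ cover $N_D(Y')$.

For $x\in C$, call $\varphi(f)x$ an image of $fx$.
By \eqref{perturb}, on each ball of radius $20\delta$ centered in $Y$ the images of the points of $Y$ agree up to $\eta$ with their images under a single isometry.
A segment in $Y$ longer than $20\delta$ can be divided into parts with lengths between $10\delta$ and $20\delta$, and Lemma~\ref{chain} applies to the images of the division points with $a_i=\delta/2$.
It follows that $Y'$ is $(4\delta+1)$-quasiconvex and that the sets $\varphi(f)C_0$ are pairwise disjoint.
In particular $\psi$ is injective and $\vol(Y'/\psi(G'))\geq[G:G']\vol(C_0)$.

Let $Z$ be the intersection of the half-spaces that contain $Y'$ and are bounded by mirrors of $W$.
By Lemma~\ref{scott}, applied to the closed convex hull of $Y'$, we have $Z\subseteq N_D(Y')$.
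Now $Z$ is a $\psi(G')$-invariant right-angled polyhedron, so it is a fundamental domain for the subgroup $W_Z$ of $W$ generated by the reflections in its faces.
Hence $W_Z\rtimes\psi(G')$ is a cocompact subgroup of $W$ with covolume $\vol(Z/\psi(G'))$.
The set $W_ZP'$ is a periodic $(r+\epsi)$-covering of density at most $\abs{P_0}\,v(r+\epsi)/\vol(C_0)$.
\end{proof}

\section{Constructing a thin covering}\label{construction}
The figure-eight knot group is a torsion-free subgroup of finite index in $\PGL_2(\OO)$ \cite{Riley}, and it maps onto $\Z$ with free kernel, because the knot is fibered.
For a prime $q>3$, let $\Gamma(q)$ be the kernel of $\PGL_2(\OO)\to\PGL_2(\OO/q\OO)$, and let $\Gamma$ be its intersection with the knot group.
Let $n$ be the number of $\Gamma$-orbits of tetrahedra of the honeycomb.
The plane of each triangle of the honeycomb is a union of such triangles; we call it a \emph{face plane}.
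The face planes through a vertex fall into three parallel classes.

\begin{lemma}\label{planes}
For large $q$ there is a $\Gamma$-invariant set $\Sigma$ of face planes that meets every parallel class at every vertex, and whose planes contain only $b\leq4n/\sqrt q$ orbits of triangles.
\end{lemma}
\begin{proof}
Let $\sigma_k(z):=\bar z+ik\sqrt3$ be the reflection in the face plane above the line $\operatorname{Im}z=k\sqrt3/2$.
These reflections normalize $\Gamma(q)$.
If the planes $k$ and $l$ are $\Gamma(q)$-equivalent, the translation $\sigma_k\sigma_l$ therefore belongs to $\Gamma(q)$, and $q$ divides $k-l$.
By symmetry, every parallel class meets at least $q$ different $\Gamma(q)$-orbits of face planes.

Put each $\Gamma(q)$-orbit into $\Sigma$ independently with probability $1/\sqrt q$.
There are at most $q^8$ orbits of parallel classes, so the probability that a class is missed is at most $q^8e^{-\sqrt q}$.
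The expected value of $b$ is $2n/\sqrt q$, and Markov's inequality completes the proof.
\end{proof}

The planes of $\Sigma$ cut $\HH$ into closed convex \emph{cells}, each a union of tetrahedra.
On each horosphere $\partial H_\xi$ they trace a periodic arrangement of lines in three directions, which cuts it into bounded convex \emph{polygons}.
A cell $Q$ with vertex $\xi$ lies in the prism with apex $\xi$ over one of these polygons.
The stabilizer $G_Q$ of $Q$ in $\Gamma$ acts freely on the vertices of $Q$, since a non-trivial element of $\Gamma$ that fixes $\xi$ translates $\partial H_\xi$.
Modulo $\Gamma$, the polygons have total area
\[A:=4n\cdot3\sqrt3/8=2\tau nv_3.\]

The following proposition completes the proof of the Theorem.

\begin{proposition}
$\limsup_{r\to\infty}\theta(r)\leq\tau$.
\end{proposition}
\begin{proof}
Let $0<\epsi<1/4$.
Put
\[D':=D+8\delta,\qquad\sigma:=8\delta+2,\qquad R:=D'+\sigma.\]
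Choose $\lambda\geq R+\sigma$ with $\tau e^{-2(\lambda-\delta)}\leq\epsi$, and put $\mu:=e^\lambda+2$.
We shall choose $q$ next, and then let $r\to\infty$.

\emph{Spots.}
For a cell $Q$, let $E_Q$ be the set of $y\in\partial Q$ such that $t_\xi(y)\leq D'$ for all vertices $\xi$ of $Q$.
These points lie in the $\PGL_2(\OO)$-orbit of one compact set, a truncated triangle.
So for large $q$, every non-trivial element of the normal subgroup $\Gamma(q)$ moves each of them by at least $\sigma$.
Hence we can choose, $\Gamma$-equivariantly, a set of \emph{spots} in each $E_Q$ that are at least $\sigma$ apart and such that each point of $E_Q$ is within $\sigma$ of one of them.
Spots of different cells are regarded as different.
The number $b'$ of orbits of spots is at most an absolute constant times $b$.
By Lemma~\ref{planes} we may fix $q$ and $\Sigma$ such that
\begin{equation}\label{sparse}
20\mu^2b+\mu^2b'\leq\epsi A\quad\text{and}\quad b'v(1+\delta)\leq\epsi nv_3.
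\end{equation}

\emph{Pieces.}
Let $\xi$ be a vertex of a cell $Q$.
Take half-space coordinates $(w,h)$ in which $\xi=\infty$, $H_\xi=\{h\geq1\}$, and the polygon of $Q$ has centroid $w=0$.
Put $c_\xi:=(0,e^r)$.
There are only finitely many polygons up to congruence, so uniformly
\begin{equation}\label{near}
d(x,c_\xi)\leq\abs{r-t_\xi(x)}+o(1)\qquad(x\in Q).
\end{equation}
Let $Q_r$ be obtained from $Q$ by removing the half-space $\abs{w}^2+h^2>e^{2r}$ at every vertex $\xi$.
Then $Q_r$ is convex, $Q_r/G_Q$ is compact, and for large $r$ the set $Q_r$ contains all the $c_\xi$ and all spots of $Q$.
At each spot $s$ attach, equivariantly, a segment $[s,c_s]$ of length $r-R$ that leaves $Q$ orthogonally to a supporting plane.

We call the sets $Q_r$ and these segments \emph{pieces}, and the points $c_\xi$ and $c_s$ \emph{ports}.
Give each port the weight $a:=r-\lambda$ and each spot the weight $a:=1$.
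If $x,y$ are distinct ports or spots of the same piece, then
\begin{equation}\label{apart}
d(x,y)\geq a(x)+a(y)+8\delta.
\end{equation}
Indeed, $d(c_\xi,c_\eta)\geq2r-1$ by \eqref{ford}, while $d(s,c_\xi)\geq r-D'$, $d(s,s')\geq\sigma$ and $d(s,c_s)=r-R$.
By \eqref{angle}, we also have $(x|y)_s\leq1$ for $x\in Q_r$ and $y\in[s,c_s]$.

\emph{Fitting the polygons on a sphere.}
We first pull the polygons on a horosphere apart.
Let $n_1,n_2,n_3$ be unit normals to the three families of lines, with sum $0$.
Number the strips of the $i$th family by consecutive integers $k_i$, increasing in the direction $n_i$, and translate each polygon by $\mu\sum k_in_i$.
If $x,x'$ are interior points of different polygons, then $u:=\sum(k_i-k_i')n_i$ satisfies $\langle x-x',u\rangle>0$.
Being a non-zero vector of the hexagonal lattice, $u$ has length at least $1$.
So the translated polygons are at least $\mu$ apart.

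Let $\nu_i\leq1$ be the number of lines of the $i$th family per unit length.
The period lattice has been transformed by the map $x\mapsto x+\mu\sum\nu_i\langle x,n_i\rangle n_i$, whose determinant is at most $1+5\mu^2\sum\nu_i$.
The area of the cusp torus times $\sum\nu_i$ is the length of the lines on it, and these lengths add up to $3b\sqrt{3/2}\leq4b$ over all cusps.
The new tori thus have total area at most $A+20\mu^2b$.

Represent each orbit of spots by the points of a square lattice of side $\mu$.
Place large parts of these finitely many periodic patterns side by side.
By \eqref{sparse}, for some $m_0$ we get a Euclidean square of area at most $(1+\epsi/2)(1+\epsi)m_0A$ that contains $m_0$ copies of each polygon modulo $\Gamma$ and $m_0$ points for each spot modulo $\Gamma$.
All of these can be taken at distance at least $\mu$ from each other and from the boundary.
Fix $o\in\HH$.
The sphere $\partial B(o,r)$ is round, of area $4\pi\sinh^2r$, so it can be packed with density $1-o(1)$ by copies of this square that are isometric up to $o(1)$.
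For large $r$ we obtain on the sphere
\begin{equation}\label{copies}
m\geq(1-2\epsi)\,4\pi\sinh^2r/A
\end{equation}
copies of every polygon and every spot, with orientations preserved.

Now let $x=(w,h)\in Q_r$ satisfy $d(x,c_\xi)\geq r-\lambda$.
Then $w$ lies in the polygon, and $h\leq e^{\lambda+1}$ by \eqref{near}.
The segment $[c_\xi,x]$ makes an angle $\psi$ with the downward vertical, where
\[\tan\psi=\frac{2e^r\abs{w}}{e^{2r}-\abs{w}^2-h^2}.\]
Hence $\psi\sinh r=\abs{w}+o(1)$.
This means that the radial projection of these points $x$ to $\partial B(c_\xi,r)$ lies within $o(1)$ of a copy of the polygon.
The radial projection of $[s,c_s)$ to $\partial B(c_s,r)$ is a single point.

Choose one cell $Q$ from each $\Gamma$-orbit, and one port $e$ from each $G_Q$-orbit of its ports.
For each such $e$ and $1\leq j\leq m$, let $g_{j,e}$ be an orientation-preserving isometry that takes $e$ to $o$ and the corresponding projection to within $o(1)$ of its $j$th copy on $\partial B(o,r)$.
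For large $r$, different projections are then at least $\mu-1$ apart on the sphere.
We claim that if $(j,e)\neq(j',e')$, and $x,x'$ belong to the pieces with ports $e,e'$, then
\begin{equation}\label{hub}
(g_{j,e}x\,|\,g_{j',e'}x')_o\leq r-\lambda.
\end{equation}
This is trivial if one of the two points is within $r-\lambda$ of $o$.
Otherwise they subtend an angle of at least $(\mu-1)/\sinh r$ at $o$, and \eqref{angle} bounds the product by $r-\log(\mu-2)=r-\lambda$.

\emph{Assembly.}
For each chosen cell $Q$, single out one chosen port $e_0$.
Let $G$ be the abstract free product of the groups $g_{j,e_0}G_Qg_{j,e_0}^{-1}$, taken over all $(j,Q)$, and of infinite cyclic groups generated by $t_{j,e}$, one for each $j$ and each chosen port $e\neq e_0$ of each $Q$.
Let $G$ act on $\HH$, with $t_{j,e}$ acting as $g_{j,e_0}g_{j,e}^{-1}$.
Each $G_Q$ maps to $\Z$ with free kernel.
By the Kurosh subgroup theorem the same holds for $G$.

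The group $G$ is the fundamental group of a graph of groups with one central vertex, one vertex for each $(j,Q)$, and one edge for each $(j,e)$, where the central vertex and the edges carry trivial groups.
In its Bass--Serre tree, call the vertices above the central one \emph{hubs}.
The group $G$ permutes the hubs simply transitively, and we map them equivariantly to the orbit $Go$.
To the vertex $(j,Q)$ we assign the image under $g_{j,e_0}$ of $Q_r$ with its segments, and we extend this assignment equivariantly.
The hubs adjacent to such a vertex correspond to its ports.
The pieces at the base hub are the images under the $g_{j,e}$ of the pieces with port $e$.

We thus have a tree of convex pieces, joined at hubs and spots.
Let $U\subseteq\HH$ be their union.
Given points in two different pieces, list the hubs and spots that lie between them in the tree.
By \eqref{apart}, \eqref{hub} and the bound at the spots, Lemma~\ref{chain} applies to this sequence, with the weights as the $a_i$.
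This has three consequences.

First, distinct hubs are at distance at least $7\delta$ in $\HH$, so $G$ acts faithfully and discretely.
Second, $U$ is $4\delta$-quasiconvex.
Its closed convex hull $Y$ lies in $N_{8\delta}(U)$, and $Y/G$ is compact.
Third, let $Q^\circ$ be the set of points of $Q_r$ at distance more than $a(c)+\delta$ from every port or spot $c$ of $Q_r$.
Then the copies of the sets $Q^\circ$ at different vertices of the tree are disjoint.

\emph{Covering.}
We show that $(G,Y,Go)$ is an $(r+\epsi)$-model for large $r$.
As $N_D(Y)\subseteq N_{D'}(U)$, it suffices to check that a point $x$ within $D'$ of a piece is within $r+o(1)$ of a port of the same cell.
For a segment this holds because $R\geq D'$.
So let $x\in N_{D'}(Q_r)$, and let $y$ be the point of $Q$ nearest to $x$.
Then $d(x,y)\leq D'$, and $t_\xi(y)\leq r+2D'$ for all vertices $\xi$ of $Q$.

If $x\in Q$, then $t_\xi(x)\geq0$ for some vertex $\xi$ of $Q$, and \eqref{near} gives $d(x,c_\xi)\leq r+o(1)$.
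If $x\notin Q$ and $t_\xi(y)>D'$ for some vertex $\xi$ of $Q$, then
\[d(x,c_\xi)\leq D'+\abs{r-t_\xi(y)}+o(1)\leq r+o(1).\]
In the remaining case $y\in E_Q$, so $y$ is within $\sigma$ of a spot $s$, and
\[d(x,c_s)\leq D'+\sigma+(r-R)=r.\]

\emph{Volume.}
Each point of $Q\setminus Q^\circ$ lies in a horoball $\{t_\xi\geq\lambda-\delta\}$ or within $1+\delta$ of a spot.
Modulo $\Gamma$, these horoballs have total volume $\frac12Ae^{-2(\lambda-\delta)}\leq\epsi nv_3$.
By \eqref{sparse}, the balls about the spots contribute at most as much.
The cells have total volume $nv_3$ modulo $\Gamma$, so \eqref{copies} yields
\[\vol(Y/G)\geq m(1-2\epsi)nv_3\geq(1-2\epsi)^2\,\frac{2\pi\sinh^2r}{\tau}.\]
By Proposition~\ref{close}, for all large $r$,
\[\theta(r+2\epsi)\leq\frac{v(r+2\epsi)}{\vol(Y/G)}\leq(1+o(1))\frac{e^{4\epsi}}{(1-2\epsi)^2}\,\tau.\]
Since $\epsi$ was arbitrary, the proposition follows.
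\end{proof}

\end{document}
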